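\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Singularities in the Boussinesq equation in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two families of finite-time singular solutions of the good Boussinesq equation on $\R^d$ are constructed from smooth data of finite energy. The first comes from an expansion in homogeneous functions. It blows up exactly on any prescribed compact subset of a two-sided hypersurface, with any one of infinitely many rational profiles. The second is controlled by a linear transformation of B\"acklund type. It fills an open set of radial data and blows up exactly on a sphere, with an explicit rate and profile.
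\end{abstract}

\section{Introduction}

A nonlinear wave that focuses strongly enough can become unbounded in finite time. Such collapse occurs in models of light beams, plasmas and fluids \cite{ZK}. To know that a model collapses is only a first step. One also wants to know the wave pattern: on which set the singularity appears, how fast the amplitude grows, what shape the wave takes, and whether this shape survives a perturbation of the data.

Much has been written on collapse in the Boussinesq equation. On the line, Yang and Yang \cite{YY} found an explicit finite-time singular solution by the homogeneous balance method and studied it numerically; collapsing solitons are described in \cite{FST,BZ}; concavity and variational arguments give blow-up criteria \cite{KL,Sachs,Liu}; for high powers of the nonlinearity, the dynamics near the standing wave has recently been classified \cite{LWZ,LW}; for the ill-posed sign of the dispersion, singular solutions have been built by inverse scattering \cite{CL,Ch}. In dimension $d\ge2$, blow-up criteria were proved by Chen, Guo and Shao \cite{CGS}. However, the explicit examples rely on the integrability of the one-dimensional equation, and the criteria do not describe the singularity. We know of no earlier result that identifies the blow-up set, rate or profile of a finite-energy solution for $d\ge2$. Here we obtain all three, by two methods. Both start from the rational solutions
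\begin{equation}\label{Qintro}
Q_k=6\,\partial_x^2\ln\tau_k(x,s),\qquad s=\sqrt{12}\,(T-t),\qquad k=1,2,\dots,
\end{equation}
of the scale-invariant one-dimensional equation. The $\tau_k$ are Okamoto polynomials, and these solutions are known \cite{NY,CD}.

The first method places $Q_k$ across a hypersurface and delays its blow-up time by a function that vanishes on the desired set $K$. The error is removed to all orders, and an exact solution is then found by integrating backward from the singular time. This plan is due to Cazenave, Martel and Zhao \cite{CMZ} and Cazenave, Han and Martel \cite{CHM}, who treated wave and Schr\"odinger equations whose blow-up is governed by an ordinary differential equation in time. In our problem dispersion enters at leading order, so each correction requires the inversion of a partial differential operator. We invert it by meromorphic continuation in the degree of homogeneity, a device familiar from problems with conical points \cite{Kon}. The result is Theorem~\ref{th1}.

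The second method concerns stability. That a one-dimensional singularity can govern a ring was proved for the quintic Schr\"odinger equation by Rapha\"el \cite{Ra} and Rapha\"el and Szeftel \cite{RS}, and studied formally and numerically for other equations in \cite{BFG}. Related theorems hold for heat equations \cite{MRS,DNZ} and for a wave equation \cite{dPGM}. We follow the scheme of \cite{Ra,RS}, with modulation near the ring and extra regularity away from it. The linear stability comes from a fourth-order differential operator that turns the equation linearized at $Q_1$ into the free Schr\"odinger equation. The idea of transforming a perturbation to remove its symmetry modes appears in \cite{Mar,RR}. The result is Theorem~\ref{th2}.

Sec.~II introduces the equation and the profiles, and derives two properties of the linearized operator. Sec.~III constructs solutions with a prescribed blow-up set. Sec.~IV proves stable blow-up on a sphere. Sec.~V collects the results.

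\section{Boussinesq equation}

The Boussinesq equation in $d$ space dimensions is
\[
u_{tt}-\Delta u-a\Delta(u^2)+b\Delta^2u=0,\qquad X\in\R^d .
\]
For $d=1$ it is the equation of \cite{YY}. We take $a\ne0$ and $b>0$. This is the well-posed or ``good'' case, to which the finite-time singular solution of \cite{YY} belongs. After scaling, $a=-1$ and $b=1$. Putting $u_t=\Delta v$ and $\psi=(u,v)^T$, we write the equation as
\begin{equation}\label{B}
P(\psi):=\psi_t-J\big[\Delta\psi+(u^2-u)e\big]=0,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad e=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
The energy is $\int\frac12|\nabla\psi|^2+\frac12u^2-\frac13u^3$. Below, $\|\cdot\|$ is the $L^2$ norm, and a bar denotes the first component of a vector.

The group $e^{tJ\Delta}$ preserves every norm $\|\nabla^j\cdot\|$, and
\begin{equation}\label{tame}
\|\nabla^j(f^2)\|\le C\|f\|_\infty\|\nabla^jf\| .
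\end{equation}
The usual contraction argument therefore gives, for $m>d/2$, a unique maximal solution in $C([0,T);H^m)$. Radial symmetry and higher regularity persist. If $T<\infty$, then $\|\psi(t)\|_{H^m}\to\infty$ and $\int_0^T\|u\|_\infty\,dt=\infty$. The \emph{blow-up set} consists of the points near which $u$ is unbounded as $t\to T$. Throughout we put
\[
\nu=\sqrt{12},\qquad s=\nu(T-t),\qquad \Pi=\{(x,s)\in\R^2: s\ge0\}\setminus\{(0,0)\}.
\]
A function on $\Pi$ is \emph{homogeneous of degree $\mu$} if $w(\lambda x,\lambda^2s)=\lambda^\mu w(x,s)$ for $\lambda>0$.

\medskip\noindent\emph{The profiles.}
Define $p_n$ by $\sum p_n\kappa^n=\exp(\kappa x+\kappa^2t_2+\kappa^3t_3)$. Every Wronskian in $x$ of such polynomials solves the bilinear KP equation $(D_x^4+3D_{t_2}^2-4D_xD_{t_3})\tau\cdot\tau=0$ \cite{MJD}. Since $\partial_{t_3}p_n=p_{n-3}$, the Wronskian of
\[
p_1,\,p_2,\,p_4,\,p_5,\,\dots,\,p_{3k-2},\,p_{3k-1}
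\]
does not depend on $t_3$. Set $t_3=0$ and $t_2=-s/2$, and let $\tau_k$ be this Wronskian, made monic in $x$. It is homogeneous of degree $k(k+1)$. For example,
\[
\tau_1=x^2+s,\qquad \tau_2=x^6+5x^4s+5x^2s^2+5s^3 .
\]
For $s>0$, $p_n$ is a multiple of the Hermite polynomial $He_n(x/\sqrt s)$. By Adler's theorem \cite{Ad}, a Wronskian of Hermite polynomials whose degrees form disjoint pairs of consecutive integers has no real zero (see also \cite{RoSt}). Thus $\tau_k>0$ on $\Pi$.

The bilinear equation says that $\ell=\ln\tau_k$ satisfies $12\ell_{ss}+\ell_{xxxx}+6\ell_{xx}^2=0$. Hence $\Psi=(6\ell_{xx},-6\nu\ell_s)^T$, whose first component is $Q=Q_k$, is smooth on $\Pi$, is homogeneous of degree $-2$, and solves
\begin{equation}\label{prof}
-\nu\Psi_s=J(\Psi_{xx}+Q^2e).
\end{equation}
The linearized and free operators are
\[
L=-\nu\partial_s-S,\qquad S=J(\partial_x^2+2Q\,ee^T),\qquad L_0=-\nu\partial_s-J\partial_x^2 .
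\]

\medskip\noindent\emph{Inversion of $L$.}
Let $\rho=x^2+s$. Let $\cH_n$ be the space of finite sums $\sum_j(\ln\rho)^jw_j$, where each $w_j$ is smooth on $\Pi$ and homogeneous of degree $n$. We use the same symbol for scalars and vectors. Our first aim is to solve $Lw=F$ in these spaces.

Let $F$ be smooth on $\Pi$ and homogeneous of degree $n-2$. For $\mu\in\C$ put $F_\mu=\rho^{(\mu-n)/2}F$. With $w=s^{\mu/2}W(y)$ and $y=x/\sqrt s$, the equation $Lw=F_\mu$ becomes
\begin{equation}\label{ode}
W''+\tfrac\nu2\,yJW'+VW=JF_\mu(y,1),\qquad V=2Q(y,1)ee^T-\tfrac{\nu\mu}2J .
\end{equation}
The matrix $V$ is bounded in $y$. All estimates below are locally uniform in $\mu$.

When the right side vanishes, $Y_1=W'$ and $Y_2=W'+\frac\nu2yJW$ satisfy
\[
Y_1'=-\tfrac\nu2yJY_1-VW,\qquad Y_2'=(\tfrac\nu2J-V)W,\qquad |W|\le C|y|^{-1}(|Y_1|+|Y_2|).
\]
As $J$ is skew, the logarithmic derivative of $|Y_1|^2+|Y_2|^2$ is $O(1/|y|)$. So the fundamental matrix of \eqref{ode} and its inverse grow at most like a power of $|y|$.

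On each side $\pm x>0$, the equation $Lw=F_\mu$ has a formal solution $\sum_{j\ge0}c_js^j|x|^{\mu-2j}$. The vector $c_0=c^\pm\in\C^2$ is free, and the term $-\nu w_s$ determines each later coefficient as an entire function of $\mu$. Truncation at $j=N$ leaves a residual $O(|y|^{\mathrm{Re}\,\mu-2-2N})$ in \eqref{ode}. For large $N$, variation of constants from $\pm\infty$ removes the residual. The correction and its derivative are $O(|y|^{C-2N})$, with $C$ independent of $N$.

The resulting solution $W_\pm$ does not depend on $N$, because a nonzero solution of the homogeneous equation cannot decay faster than a fixed power. Hence $W_\pm$ is entire in $\mu$ and has the whole formal series as its asymptotic expansion. By \eqref{ode} the expansion can be differentiated any number of times. This means that $s^{\mu/2}W_\pm$ is smooth up to $s=0$ for $\pm x>0$.

Matching $W_\pm$ and $W_\pm'$ at $y=0$ gives four linear equations for $(c^+,c^-)$, with an entire determinant $D(\mu)$. If $D(\mu)=0$, then $Lw=0$ has a nonzero solution that is smooth on $\Pi$ and homogeneous of degree $\mu$. For real $\mu<-\frac12$ this solution lies in $H^2(\R)$, and $\|w(s)\|$ is proportional to $s^{\mu/2+1/4}$. But the equation gives
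\[
\nu\,\big|\partial_s\|w\|\big|\le2\|Q(\cdot,s)\|_\infty\|w\|\le Cs^{-1}\|w\|,
\]
which bounds $|\mu|$. Therefore $D\not\equiv0$, and $Lw_\mu=F_\mu$ has a solution that is meromorphic in $\mu$ with values in $C^\infty(\Pi)$.

The function $\rho^{(n-\mu)/2}w_\mu$ is homogeneous of degree $n$ and has at most a pole at $\mu=n$. So every Laurent coefficient of $w_\mu$ at $\mu=n$ lies in $\cH_n$. The coefficient of $(\mu-n)^j$ solves $Lw=(\ln\rho)^jF/(2^jj!)$. Taking real parts, we obtain the first property:
\begin{equation}\label{onto}
L:\cH_n\to\cH_{n-2}\ \text{ is onto, for every integer $n$ and every $k\ge1$.}
\end{equation}

\medskip\noindent\emph{Transformation of $L$ into $L_0$.}
Now let $k=1$, so that $\tau=x^2+s$ and $Q=12(s-x^2)/\tau^2$. For $\zeta=(p,q)^T$ put
\[
\phi=p_{xx}+\frac{9p-6xp_x-3\sqrt3\,q}{\tau},
\]
\[
\cW\zeta=\Big(\phi_{xx},\ \ q_{xxxx}+\frac{9q_{xx}-6xq_{xxx}+3\sqrt3\,p_{xx}}{\tau}+\nu\,\frac{9p-6xp_x-3\sqrt3\,q}{\tau^2}\Big)^T .
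\]
If $L_0\zeta=0$, the second component of $\cW\zeta$ equals $\phi_t$. In that case $L\cW\zeta=0$ is equivalent to $\phi_{tt}+\phi_{xxxx}+2Q\phi_{xx}=0$. With $G=\tau\phi$, linearization of the bilinear equation gives
\begin{equation}\label{bil}
\tau^2(\phi_{tt}+\phi_{xxxx}+2Q\phi_{xx})=\tau(12G_{ss}+G_{xxxx})-8xG_{xxx}+12G_{xx}-24G_s .
\end{equation}
The plane waves of $L_0$ are $\zeta=(\kappa^2,-\nu\omega)^Th$, where $h=e^{\kappa x+\omega s}$ and $12\omega^2+\kappa^4=0$. For them
\[
G=(\kappa^4\tau-6\kappa^3x+9\kappa^2+18\omega)h,
\]
which is a multiple of the image of $\tau$ under a KP vertex operator \cite{MJD}. The right side of \eqref{bil}, divided by $h$, is
\[
(8\kappa^3x-12\kappa^2+24\omega)(6\kappa^3x-9\kappa^2-18\omega)-48\kappa^6x^2+144\kappa^5x-144\kappa^4=-36(\kappa^4+12\omega^2)=0 .
\]
The operator $L\cW-\cW L_0$ contains no $s$ derivative. It annihilates all plane waves, and for $\kappa\ne0$ the two values of $\omega$ give a basis of $\C^2$. Hence $L\cW=\cW L_0$.

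The formal adjoints are $L^*=-J^{-1}LJ$ and $L_0^*=-J^{-1}L_0J$. So $\cB=J\cW^*J^{-1}$ satisfies
\begin{equation}\label{inter}
\cB L=L_0\cB .
\end{equation}
It has the form $\cB=\partial_x^4+\sum_{j\le3}b_j\partial_x^j$, where the matrices $b_j$ are rational, smooth on $\Pi$, and homogeneous of degree $j-4$.

We next find the kernel of $\cB$ in $L^2(\R)$ for fixed $s>0$. Since $L\Psi_x=L\Psi_s=0$, the functions $\cB\Psi_x$ and $\cB\Psi_s$ solve the free equation, and their $L^2$ norms are constant. They are also homogeneous of degrees $-7$ and $-8$. Hence both vanish.

The system $\cB f=0$ has a regular singular point at $x=\infty$. Its exponents are those of the Euler system obtained by putting $s=0$. For $s=0$ and $c\in\C^2$,
\[
\cW(x^nc)=x^{n-4}(n-2)(n-3)\begin{pmatrix}n^2-7n+9&-3\sqrt3\\3\sqrt3&n^2-7n-3\end{pmatrix}c ,
\]
and the displayed matrix has determinant $n(n-1)(n-6)(n-7)$. Passing to the adjoint replaces an exponent $n$ by $3-n$. The eight exponents of $\cB$ are therefore
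\[
3,\ 2,\ 1,\ 1,\ 0,\ 0,\ -3,\ -4 .
\]
By Frobenius theory \cite[Ch.~4]{CoLe}, the solutions that are square integrable near $+\infty$ form a space of dimension two. Thus the kernel in $L^2$ is spanned by $\Psi_s$ and $\Psi_x$.

Fix $Z_1,Z_2\in C_c^\infty(\R;\R^2)$ dual in $L^2$ to $\Psi_s(\cdot,1)$ and $\Psi_x(\cdot,1)$, and let $\cB_1$ denote $\cB$ at $s=1$. The second property is that for each $\delta>0$ there is $C_\delta$ with
\begin{equation}\label{coer}
\|(1+y^2)^{-1}f\|\le\delta\|f\|_{H^1}+C_\delta\|\cB_1f\|\qquad\text{for all }f\in H^4(\R),\ f\perp Z_1,Z_2 .
\end{equation}
If this failed, there would be a sequence $f_n\perp Z_1,Z_2$, bounded in $H^1$, with left side equal to $1$ and $\cB_1f_n\to0$. Any weak limit lies in the kernel and is orthogonal to $Z_1,Z_2$, so it is zero. This contradicts the compactness of multiplication by $(1+y^2)^{-1}$ from $H^1$ to $L^2$.

\section{Boussinesq equation near a hypersurface}

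Let $\Sigma\subset\R^d$ be a smooth embedded hypersurface with a smooth unit normal $\mathbf n$, and let $K\subset\Sigma$ be compact and nonempty. Choose a real function $g\in C^\infty(\Sigma)$ whose zero set is $K$; every closed set is the zero set of a smooth function. Choose also an integer $k\ge1$ on each component of $\Sigma$. For $d=1$, $\Sigma=K$ is a finite set and $g=0$.

After shrinking $\Sigma$ around $K$, we may assume that it has finitely many components, each meeting $K$, and that $X=z+r\mathbf n(z)$, with $z\in\Sigma$ and $|r|<r_0$, defines coordinates on a neighbourhood $U$ of $K$. There $\Delta=\partial_r^2+\Delta'$, where $\Delta'$ is a smooth multiple of $\partial_r$ plus a second-order operator in $z$ with smooth coefficients. For $0\le s\le1$ put
\begin{equation}\label{sig}
\sigma=s+g(z)^4,\qquad \rho=r^2+\sigma .
\end{equation}
The function $\rho$ vanishes exactly on $K\times\{s=0\}$.

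\medskip\noindent\emph{The expansion.}
Let $\cA_n$ be the space of finite sums of terms
\[
c(r,z)\,g(z)^j\,w(r,\sigma),\qquad c\ \text{smooth and scalar},\quad j\ge0,\quad w\in\cH_l,\quad l+\tfrac j2\ge n,
\]
with integers $j$ and $l$. Since $|g|\le\rho^{1/4}$, an element of $\cA_n$ is locally $O(\rho^{n/2}(1+|\ln\rho|)^C)$ for some $C$. Orders add under multiplication. The derivatives $\partial_r$ and $\partial_s$ lower the order by $1$ and $2$. A derivative in $z$ lowers it by only $\frac12$, because
\[
\partial_z(g^jw)=jg_z\,g^{j-1}w+4g_z\,g^{j+3}w_\sigma .
\]
This is the reason for the fourth power in \eqref{sig}. It follows that $\Delta'\cA_n\subset\cA_{n-1}$.

Let $L$ act in $(r,s)$ at fixed $z$, with potential $Q_k(r,\sigma)$. In each term of a given $F\in\cA_{n-2}$, replace $c(r,z)$ by $c(0,z)$. The error lies in $\cA_{n-1}$, since it contains a factor $r$. Applying \eqref{onto} term by term, we find $\eta\in\cA_n$ with
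\begin{equation}\label{step}
L\eta+F\in\cA_{n-1}.
\end{equation}

Start from $\psi_{-1}=\Psi(r,\sigma)\in\cA_{-2}$. By \eqref{prof}, $P(\psi_{-1})=-J(\Delta'\Psi-Qe)\in\cA_{-3}$. Suppose that $n\ge-1$, $\psi_n-\Psi\in\cA_{-1}$ and $P(\psi_n)\in\cA_{n-2}$. Choose $\eta_n\in\cA_n$ by \eqref{step} with $F=P(\psi_n)$, and put $\psi_{n+1}=\psi_n+\eta_n$. Then
\[
P(\psi_{n+1})=P(\psi_n)+L\eta_n-J\Big[\Delta'\eta_n+\big(2(\bar\psi_n-Q)+\bar\eta_n-1\big)\bar\eta_n\,e\Big]\in\cA_{n-1}.
\]
So the construction continues for all $n$.

We sum the series by Borel's method. Let $\chi_K\in C_c^\infty(U)$ equal $1$ near $K$, let $\theta\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
\psi^\flat=\chi_K\Big(\Psi+\sum_{n\ge-1}\theta(\rho/\epsilon_n)\,\eta_n\Big).
\]
Let $\partial^\alpha$ denote derivatives in $(X,s)$. On the support of $\chi_K$, we have $\partial^\alpha[\theta(\rho/\epsilon)\eta_n]=O(\rho^{n/2-|\alpha|-1/2})$ uniformly in $\epsilon\le1$. We can therefore choose $\epsilon_n\downarrow0$ so that this quantity is at most $2^{-n}\rho^{n/2-|\alpha|-1}$ for $|\alpha|\le n$. Near $\rho=0$ we then have $\partial^\alpha(\psi^\flat-\psi_n)=O(\rho^{n/2-|\alpha|-1})$ for all $n$ and $\alpha$. In particular,
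\begin{equation}\label{flatb}
\psi^\flat-\Psi=O(\rho^{-1/2}|\ln\rho|^C),\qquad \partial^\alpha\psi^\flat=O(\rho^{-1-|\alpha|}).
\end{equation}
Moreover $E=P(\psi^\flat)$ is \emph{flat}, by which we mean that all its derivatives are $O(\rho^N)$ for every $N$.

\medskip\noindent\emph{The error away from $K$.}
The error $E$ need not vanish at $s=0$ outside $K$. To correct this, note that
\begin{equation}\label{pert}
P(\psi^\flat+\zeta)=E-\nu\zeta_s-J\big[\Delta\zeta+(2\bar\psi^\flat+\bar\zeta-1)\bar\zeta\,e\big].
\end{equation}
Insert $\zeta=\sum_{j\ge1}s^j\zeta_j(X)$ and expand in $s$, for $X\notin K$. Setting the coefficient of $s^j$ to zero determines $\zeta_{j+1}$ from the earlier coefficients.

The Taylor coefficients of $E$, with all their derivatives, are $O((r^2+g^4)^N)$ for every $N$. Those of $\psi^\flat$ grow only like powers of $(r^2+g^4)^{-1}$. By induction, each $\zeta_j$ and all its derivatives are $O((r^2+g^4)^N)$ for every $N$, and $\zeta_j$ is supported in the support of $\chi_K$. Borel's lemma gives a smooth $\zeta$ with this support and this Taylor series. By Taylor's formula $\zeta$ is flat.

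Put $\psi^a=\psi^\flat+\zeta$ and $E^a=P(\psi^a)$. By \eqref{flatb} and \eqref{pert}, $E^a$ is smooth on $\R^d\times[0,1]$. It has compact support, and its Taylor series at $s=0$ vanishes. Thus, for all $m$, $N$ and $j$,
\begin{equation}\label{app}
\|E^a(s)\|_{H^m}=O(s^N),\qquad \|\nabla^j\psi^a(s)\|_\infty\le C_js^{-1-j}.
\end{equation}

\medskip\noindent\emph{The exact solution.}
The function $\psi=\psi^a+\xi$ solves \eqref{B} if
\begin{equation}\label{duh}
\xi(s)=\frac1\nu\int_0^se^{-(s-s')J\Delta/\nu}\Big[E^a-(2\bar\psi^a+\bar\xi-1)\bar\xi\,Je\Big](s')\,ds' .
\end{equation}
Fix $m>d/2$ and put $|f|_s=\sum_{j\le m}s^j\|\nabla^jf\|$. For $s'\le s\le1$, \eqref{app} and the algebra property of $H^m$ give
\[
|\bar\psi^af|_s\le C_ms^{-1}|f|_s,\qquad |f_1f_2|_s\le C_ms^{-2m}|f_1|_s|f_2|_s,\qquad |f|_s\le(s/s')^m|f|_{s'} .
\]
Let $N>2m$, and consider the unit ball of the norm $\sup_{0<s\le s_0}s^{-N}|\xi(s)|_s$ among continuous $H^m$-valued functions. On this ball the bracket in \eqref{duh} is Lipschitz for $|\cdot|_{s'}$ with constant $C_m/s'$, where $C_m$ does not depend on $N$. Since
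\[
s^m\int_0^s(s')^{N-m-1}\,ds'=\frac{s^N}{N-m},
\]
the right side of \eqref{duh} has Lipschitz constant at most $C_m/(N-m)$. Take $N$ so large that this is at most $\frac12$. Then take $s_0$ so small that the term $E^a$ contributes at most $\frac12$. The contraction principle gives a solution $\xi$.

The solutions obtained for larger $m$ and $N$ agree with this one near $s=0$, by uniqueness. Hence $\|\xi(s)\|_{H^m}=O(s^N)$ for all $m$ and $N$, and persistence of regularity gives smoothness on all of $(0,s_0]$. By the equation, $\xi$ is smooth up to $s=0$. With $T=s_0/\nu$ we have proved the following.

\begin{theorem}\label{th1}
Let $d\ge1$, and let $\Sigma$, $K$, $g$ and $k$ be as above. There are $T>0$ and a solution of \eqref{B} that belongs to $C([0,T);H^m)$ for every $m$ and extends smoothly to $t=T$ outside $K$. Near $K\times\{T\}$ it satisfies
\begin{equation}\label{res1}
u(z+r\mathbf n,t)=Q_k\big(r,\ \nu(T-t)+g(z)^4\big)+O\big(\rho^{-1/2}|\ln\rho|^C\big)
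\end{equation}
for some $C$. The blow-up set is exactly $K$, and
\[
\lim_{t\to T}\,(T-t)\|u(t)\|_\infty=\nu^{-1}\max_k\|Q_k(\cdot,1)\|_\infty ,
\]
where the maximum is over the chosen values of $k$.
\end{theorem}

The last sentence follows from \eqref{res1}, because $\rho\ge\sigma\ge s$ and $\sigma=s$ for $z\in K$.

The theorem has the following consequences. (1) For $d=1$, the number of blow-up points, their positions and the order $k$ at each point can all be prescribed. (2) For $d\ge2$, the blow-up set can be a point, any compact smooth hypersurface without boundary, or any nonempty compact subset of a hyperplane. Every Hausdorff dimension in $[0,d-1]$ therefore occurs. (3) For $z\in K$, $u(z+r\mathbf n,T)\sim-6k(k+1)r^{-2}$ as $r\to0$, so different orders leave different traces. (4) The exponent in the rate $(T-t)^{-1}$ is the smallest possible, since $\int^T\|u\|_\infty\,dt=\infty$ at every blow-up.

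\section{Radial Boussinesq equation}

The solutions of Sec.~III come from specially chosen data. We now show that the pattern with $k=1$ on a sphere is stable among radial solutions.

Let $d\ge2$, $m\ge2d+15$, $k=1$ and $r=|X|$. Fix $\chi\in C_c^\infty((\frac14,\frac74))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,\frac32]$. Given $M>0$, consider the data
\begin{equation}\label{data}
\psi(0)=\chi(r)\Psi(r-1,\lambda_0^2)+\eta_0,\qquad \eta_0\ \text{radial},\quad \|\eta_0\|_{H^m}<M .
\end{equation}
The number $\lambda_0>0$ will be small. Constants may depend on $d$, $m$, $\chi$ and $M$, but not on $\lambda_0$ or $\eta_0$. Differential inequalities for norms are meant in the integrated sense.

\medskip\noindent\emph{Modulation.}
Write
\[
\psi=\chi(r)\Psi\big(r-R(t),\sigma(t)\big)+\eta,\qquad \lambda=\sqrt\sigma,\qquad \varepsilon(y,t)=\lambda^2(\chi\eta)(R+\lambda y,t),
\]
where $\varepsilon$ is extended by zero to $y\in\R$. Put $N_j=\lambda^{j+3/2}\|\nabla^j\eta\|_{L^2(\R^d)}$. For $\lambda\le1$, interpolation gives
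\[
\sum_{j\le m}N_j+\|\varepsilon\|_{H^m(\R)}\le C(N_0+N_m).
\]
We determine $\sigma$ and $R$ by the conditions $\varepsilon\perp Z_1,Z_2$. Measure $\sigma$ in units of $\lambda^2$ and $R$ in units of $\lambda$. Then the Jacobian of these two conditions is $\mathrm{diag}(-1,1)+O(N_0)$. The implicit function theorem gives initial parameters with
\[
|\sigma/\lambda_0^2-1|+|R-1|/\lambda_0+N_0+N_m+\lambda^2\|\eta\|_\infty\le C\lambda_0^{3/2}\qquad(t=0).
\]
It also continues them as $C^1$ functions of $t$. We work on the largest time interval on which the decomposition exists and
\begin{equation}\label{boot}
N_0+N_m\le\lambda^{1/2},\qquad \|\eta\|_\infty\le\lambda^{-3/2},\qquad |R-1|\le\tfrac18,\qquad \lambda\le2\lambda_0 ,
\end{equation}
and we shall improve all four bounds.

Put $\alpha=\sigma_t+\nu$ and $\beta=\lambda R_t$. From \eqref{B} and \eqref{prof},
\begin{equation}\label{eta}
\eta_t=J(\Delta\eta+2\chi Q\bar\eta\,e)-\chi\,(\alpha\Psi_s-\lambda^{-1}\beta\Psi_x)+F,
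\end{equation}
\[
F=J\Big[\Delta(\chi\Psi)-\chi\Psi_{xx}+\big((\chi^2-\chi)Q^2-\chi Q+\bar\eta^2-\bar\eta\big)e\Big].
\]
We claim that
\begin{equation}\label{F}
\lambda^{j+7/2}\|\nabla^jF\|\le C\lambda\qquad(j\le m).
\end{equation}
By homogeneity, the curvature term $(d-1)r^{-1}\chi\Psi_x$ contributes $O(\lambda)$ and $\chi Q$ contributes $O(\lambda^2)$. The terms containing $\chi'$, $\chi''$ or $\chi^2-\chi$ are supported in $|r-R|\ge\frac38$, where all their derivatives are bounded. By \eqref{tame} and \eqref{boot}, $\bar\eta^2-\bar\eta$ contributes at most $C\lambda^2(1+\|\eta\|_\infty)N_j\le C\lambda$. This proves \eqref{F}.

Let a dot denote $\lambda^2\partial_t$, so that $\dot\lambda/\lambda=(\alpha-\nu)/2$. Multiplying \eqref{eta} by $\chi$ and rescaling, we get
\begin{equation}\label{eps}
\dot\varepsilon=S\varepsilon+\frac{\alpha-\nu}2(2+y\partial_y)\varepsilon+\beta\varepsilon_y-\alpha\Psi_s+\beta\Psi_x+\mathcal R,\qquad
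\|\mathcal R\|_{H^4}\le C\lambda(1+|\alpha|+|\beta|),
\end{equation}
where $S$, $\Psi_s$ and $\Psi_x$ are taken at $s=1$. The remainder $\mathcal R$ has three sources. The first is $\chi F$, which is covered by \eqref{F}. The second is the first-order expression $\chi\Delta\eta-(\chi\eta)_{rr}$, which contributes $O(\lambda(N_0+N_m))$. The third is the removal of the cutoff from $Q$, $\Psi_s$ and $\Psi_x$; it affects only $|y|\ge3/(8\lambda)$ and costs a factor $O(\lambda^2)$.

Put $I=\|(1+y^2)^{-1}\varepsilon\|$. Pair \eqref{eps} with $Z_1$ and $Z_2$, and move the derivatives onto these test functions. The terms $(|\alpha|+|\beta|)\,O(\lambda^{1/2})$ can be absorbed, and we obtain
\begin{equation}\label{mod}
|\alpha|+|\beta|\le C(I+\lambda)\le C\lambda^{1/2}.
\end{equation}
Since $\nu/2=\sqrt3$, it follows for small $\lambda_0$ that $-1.8\le\dot\lambda/\lambda\le-1.7$. In particular $\lambda$ decreases and $\sigma_t\le-3$. We shall use twice the following consequence, for $G\ge0$:
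\begin{equation}\label{gron}
\dot G\le-2G+C\lambda\ \text{ and }\ G(0)\le C\lambda_0\quad\Longrightarrow\quad G\le C'\lambda .
\end{equation}
Indeed, $G/\lambda$ satisfies $\lambda^2\partial_t(G/\lambda)\le-0.2\,G/\lambda+C$.

\medskip\noindent\emph{Decay of the perturbation.}
Let $\cB_1'$ denote $\partial_s\cB$ at $s=1$. Identity \eqref{inter} and the homogeneity of $\cB$ give
\[
\cB_1S=J\partial_y^2\cB_1+\nu\cB_1',\qquad \cB_1\,y\partial_y=(4+y\partial_y)\cB_1+2\cB_1' .
\]
Apply $\cB_1$ to \eqref{eps}. It annihilates $\Psi_s$ and $\Psi_x$, so $\gamma=\cB_1\varepsilon$ satisfies
\[
\dot\gamma=J\gamma_{yy}+\frac{\alpha-\nu}2(6+y\partial_y)\gamma+\alpha\cB_1'\varepsilon+\beta\cB_1\varepsilon_y+\cB_1\mathcal R .
\]
The potential has disappeared. By \eqref{boot} and \eqref{mod}, the last three terms are $O(\lambda)$ in $L^2$. Hence
\[
\lambda^2\partial_t\|\gamma\|\le\frac{11}2\,\frac{\dot\lambda}\lambda\,\|\gamma\|+C\lambda\le-9\|\gamma\|+C\lambda .
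\]
By \eqref{gron}, $\|\gamma\|\le C\lambda$. Then \eqref{coer} gives, for every $\delta>0$,
\begin{equation}\label{I}
I\le\delta(N_0+N_m)+C_\delta\lambda .
\end{equation}

We now estimate \eqref{eta} in $L^2(\R^d)$ and in $\dot H^m(\R^d)$, using \eqref{F} and \eqref{mod}. In $L^2$ the potential term contributes at most $CI$, because $|Q(y,1)|\le12/(1+y^2)$. Thus
\[
\dot N_0\le-2.5\,N_0+CI+C\lambda .
\]
At order $m$ we use $|2\chi Q|\le24\lambda^{-2}$, $|\nabla^i(\chi Q)|\le C\lambda^{-2-i}$ and $I\le CN_0$. Leibniz's rule, interpolation and $m\ge19$ give
\[
\dot N_m\le\big(24-1.7(m+\tfrac32)\big)N_m+C\sum_{j<m}N_j+C\lambda\le-3N_m+C_1N_0+C\lambda .
\]
Put $G=N_0+N_m/(4C_1)$, and then choose $\delta$ in \eqref{I} so small that $CI\le\frac14G+C'\lambda$. We get $\dot G\le-2G+C\lambda$. By \eqref{gron} and \eqref{mod},
\begin{equation}\label{dec}
N_0+N_m+|\alpha|+|\beta|\le C\lambda .
\end{equation}
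In particular $|R_t|\le C$. The time interval has length at most $\sigma(0)/3$, so $|R-1|\le C\lambda_0^2$. Only the second bound in \eqref{boot} remains to be improved.

\medskip\noindent\emph{Regularity away from the ring.}
For $r\ge\frac18$, the radial Sobolev inequality and \eqref{dec} give
\begin{equation}\label{rad}
|\eta|\le C\|\eta\|^{1/2}\|\nabla\eta\|^{1/2}\le C\lambda^{-1}.
\end{equation}
Near the origin a separate argument is needed. We give it for general open sets $\Omega'\subset\Omega$, with $\Omega'$ at positive distance from the complement of $\Omega$. Suppose that $|u|\le C\lambda^{-3/2}$ in $\Omega$ for $t\ge t_0$, and that $\|\psi(t_0)\|_{H^m(\Omega)}\le C$. We show that $\psi$ stays bounded in $\Omega'$.

Choose cutoffs $\chi_0,\chi_1,\dots,\chi_m$ with bounded derivatives, supported in $\Omega$ and equal to $1$ on $\Omega'$, such that $\chi_n=1$ on the support of $\chi_{n+1}$. Then
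\[
(\partial_t-J\Delta)(\chi_{n+1}\psi)=J[\chi_{n+1},\Delta]\,\chi_n\psi+\chi_{n+1}\big((\chi_nu)^2-\chi_nu\big)Je .
\]
By \eqref{tame}, the norms $Y_{n,j}=\|\chi_n\psi\|_{H^j}$ satisfy
\begin{equation}\label{Y}
\partial_tY_{n+1,j}\le C\big(Y_{n,j+1}+\lambda^{-3/2}Y_{n,j}\big).
\end{equation}
We claim that
\[
Y_{n,j}\le C(1+\lambda^{-a_{n,j}}),\qquad a_{n,j}=\tfrac74+j-\tfrac n2,\qquad n+j\le m .
\]
For $n=0$ this holds because $\|\psi\|_{H^j}\le C\lambda^{-3/2-j}$. If it holds for $n$, the right side of \eqref{Y} is at most $C(\lambda^{-3/2}+\lambda^{-a_{n,j}-3/2})$. We integrate, using $dt\le\lambda\,|d\lambda|$ and $a_{n,j}\ne\frac12$, and obtain the claim for $n+1$.

Take $j=\lfloor d/2\rfloor+1$ and $n=2j+4$. Then $n+j\le m$ and $a_{n,j}<0$. By Sobolev's inequality, $\psi$ is bounded in $\Omega'$.

Apply this with $t_0=0$, $\Omega=\{r<\frac14\}$ and $\Omega'=\{r<\frac18\}$. In $\Omega$ we have $\psi=\eta$, so the hypotheses follow from \eqref{data} and \eqref{boot}. Together with \eqref{rad}, this gives
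\begin{equation}\label{sup}
\|\eta\|_\infty\le C\lambda^{-1}.
\end{equation}
For small $\lambda_0$, all the bounds in \eqref{boot} have now been strictly improved.

\medskip\noindent\emph{The singularity.}
While $\sigma$ stays away from zero, the $H^m$ norm of $\psi$ is bounded, and both the solution and its decomposition continue. Since $\sigma_t\le-3$, the parameter $\sigma$ tends to zero at a finite time $T$. This is the maximal time of existence, because $u(R(t),t)=12/\sigma+O(\lambda^{-1})$. Integrating \eqref{dec} from $t$ to $T$ gives
\[
\sigma=s+O(s^{3/2}),\qquad R(t)=R_*+O(s),\qquad s=\nu(T-t).
\]
Replacing $(R,\sigma)$ by $(R_*,s)$ changes $Q$ by $O(s^{-1/2})$, and $(1-\chi)Q$ is bounded. Finally, the regularity argument above applies to $\Omega=\{|r-R_*|>c\}$ for any $c>0$, with $t_0$ close to $T$. So $u$ is bounded away from the sphere $r=R_*$. With \eqref{sup} we have proved the following.

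\begin{theorem}\label{th2}
Let $d\ge2$, $m\ge2d+15$ and $M>0$. For all sufficiently small $\lambda_0>0$, every datum \eqref{data} gives a solution of \eqref{B} that blows up in finite time. Its blow-up time is $T=\nu^{-1}\lambda_0^2(1+O(\lambda_0))$, and its blow-up set is exactly a sphere $|X|=R_*$ with $R_*=1+O(\lambda_0^2)$. Uniformly for $X\in\R^d$ and $0\le t<T$,
\begin{equation}\label{res2}
u(X,t)=12\,\frac{\nu(T-t)-(|X|-R_*)^2}{\big[\nu(T-t)+(|X|-R_*)^2\big]^2}+O\big((T-t)^{-1/2}\big).
\end{equation}
\end{theorem}

Three features may be noted. (1) The data \eqref{data} form an open ball of radius $M$ in the space of radial $H^m$ functions. The perturbation changes only $T$ and $R_*$ in the leading term of \eqref{res2}. (2) The amplitude obeys $(T-t)\|u(t)\|_\infty\to2\sqrt3$, whatever the data and the dimension. (3) No upper bound on $d$ is needed, although the equation is energy supercritical for $d\ge7$.

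\section{Conclusion}

Two descriptions of finite-time singularities of the good Boussinesq equation have been obtained, and both hold in every dimension $d\ge2$. Any nonempty compact subset of a smooth two-sided hypersurface is the exact blow-up set of a smooth solution of finite energy, and the profile across each component of the hypersurface can be any of the rational functions \eqref{Qintro}. On the line, this prescribes any finite set of singular points with any orders. Among radial solutions, blow-up on a sphere with the profile $Q_1$ occurs for an open set of data, with the explicit form \eqref{res2}. Stability has been proved only for $k=1$ and for radial perturbations. We do not classify all singularities, and we do not treat the generalized KdV equation, which is also considered in \cite{YY}.

\end{document}
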